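\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\em Proof.}\ }
\newcommand{\done}{$\;\;\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf \Large A refinement and a converse of the Hilbert type reciprocity law for $3$-dimensional foliated dynamical systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

{\small
Abstract: We strengthen the reciprocity law of Kim, Morishita, Noda and Terashima for a $3$-dimensional foliated dynamical system. Firstly, we lift their local symbols and their law to a multiplicative version of Haefliger's group of the foliation. Secondly, we prove the converse when an infinite place is present: every family of local values obeying the lifted law is the family of symbols of a single pair of meromorphic functions. This holds for pseudo-Anosov suspensions, and for an arbitrary system after a change of the flow which preserves the canonical $1$-form. Finally, we show that the previously known laws account for all relations exactly when the period group is Diophantine.}

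\vspace{0.6cm}

\sect{Introduction}

In Deninger's picture ([D]), a $3$-dimensional foliated dynamical system $\mathfrak{S}=(M,{\cal F},\phi)$, or FDS$^3$, plays the role of an arithmetic curve. Closed orbits stand for finite primes and non-transverse compact leaves for infinite primes. Kim, Morishita, Noda and Terashima attached a local symbol $\langle f,g\rangle_\gamma$ to two FDS$^3$-meromorphic functions at each such prime, and proved
$$ \sum_\gamma \langle f,g\rangle_\gamma=0 \quad \mbox{in } \C/(2\pi\sqrt{-1})^3\Lambda_{\mathfrak{S}}, \leqno{(*)}$$
where $\Lambda_{\mathfrak{S}}$ is the period group ([KMNT; Theorem 5.2.1]). This extends Deligne's treatment of Weil reciprocity ([Dl]) and Stelzig's work on surface bundles ([St]). Later, Niibo and Ueki obtained an integer-valued law for links in a rational homology sphere, and asked how it is related to $(*)$ ([NU]). Osipov proved reciprocity laws for line bundles on families of Riemann surfaces ([O]).

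For a global field, the Hilbert reciprocity law is known to be the only relation among the local symbols. This is Moore's theorem ([Mr]). By Lenstra's sharpening, every family of local values obeying the law even comes from a single pair of elements ([L]; see also [Se; Chapter III, Theorem 4]). Our aim is the corresponding theorem for an FDS$^3$. It turns out that $(*)$ has to be refined first.

Let $Y$ be a component of the complement of the non-transverse leaves, possibly with finitely many closed orbits deleted, and let $\Lambda$ be its period group. We assume $\Lambda\neq0$, since otherwise all symbols vanish. The {\em places} of $Y$ are its closed orbits and its ends, and each place $v$ has a local period group $\Lambda_v\subset\Lambda$. Let $W(\Lambda)$ be the group of coinvariants of $\Lambda$ acting by translation on the smooth maps $\R\to\C^\times$ which equal $1$ outside a compact set. There are natural surjections $N_v:W(\Lambda_v)\to W(\Lambda)$. Our results are as follows.

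\medskip
1) We define symbols $\{f,g\}_v\in W(\Lambda_v)$ and prove
$$ \prod_v N_v\{f,g\}_v=1\quad\mbox{in } W(\Lambda) \leqno{(**)}$$
(Theorem 2.3.4). At a closed orbit, $\{f,g\}_v$ is the leafwise tame symbol, viewed as a function on the orbit. Two homomorphisms $\sigma:W(\Lambda)\to\C/\Lambda$ and $\deg:W(\Lambda)\to\Z$ carry $(**)$ to $(*)$ and to the law of Niibo and Ueki, respectively.

\medskip
2) Our main result is the converse (Theorem 4.2.2). Let $Y$ be non-compact. {\em A finitely supported family $(u_v)$, $u_v\in W(\Lambda_v)$, is the family of symbols of one pair of meromorphic functions if and only if $\prod_vN_vu_v=1$}, provided the flow has enough closed orbits (Definition 4.1.1). Pseudo-Anosov suspensions have enough. With no hypothesis on the orbits, each such family is realized after a compactly supported change of the flow. This change keeps the foliation, its complex structure, the canonical $1$-form and the orbits on which the family is supported.

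If $\mathfrak{S}$ has a non-transverse leaf, which is the analogue of the number field case, the functions here are exactly the FDS$^3$-meromorphic functions of [KMNT]. If it has none, we delete one closed orbit, that is, we allow essential singularities along it. For a fixed flow, neither this nor the hypothesis on the orbits can be omitted (Proposition 5.3 and Example 5.4). We do not decide whether a change of the flow can replace the deleted orbit.

\medskip
3) The two earlier laws together are equivalent to $(**)$ if and only if $\Lambda$ is Diophantine. Otherwise they miss an infinite dimensional space of obstructions (Theorem 5.2).

\medskip
The paper is arranged as follows. Section 1 describes the places. Section 2 treats the refined symbols and $(**)$. Section 3 contains the function theory, and determines the symbols of all pairs of a given topological type. In Section 4 we choose the topological type and prove the converse. Section 5 compares the laws and discusses the hypotheses.

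\sect{1. Domains and their places}

This section fixes the notation and collects the geometric facts which we need. Homology and cohomology groups have coefficients in $\Z$ unless otherwise indicated. We write $\e(x):=\exp(2\pi\sqrt{-1}x)$.

An FDS$^3$ consists of a closed connected $3$-manifold $M$, a smooth foliation ${\cal F}$ by Riemann surfaces, and a smooth flow $\phi$ permuting the leaves. The flow preserves finitely many compact leaves $L_i^\infty$ and is transverse to ${\cal F}$ on their complement $M_0$. The {\em canonical $1$-form} $\omega$ on $M_0$ vanishes on the leaves and takes the value $1$ on the generator of $\phi$. It is closed ([KMNT; Lemma 1.10]). We orient $M_0$ by the complex orientation of the leaves followed by $\omega$.

\head{Definition 1.1.} A {\em domain} $Y$ is a component of $M_0$ with a finite, possibly empty, set of closed orbits deleted. Its {\em period group} $\Lambda$ is the image of $[\omega]:H_1(Y)\to\R$. A {\em place} of $Y$ is a closed orbit in $Y$ or an end of $Y$. For a finite set $S$ of closed orbits in $Y$, we let $Y_S$ be their complement in $Y$, and $\overline S$ the union of $S$ with the set of ends of $Y$.

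\medskip
There are finitely many ends, each being a deleted orbit or a side of some $L_i^\infty$. Every place $v$ has a punctured neighborhood $E_v\cong T_v\times(0,1)$, where $T_v$ is a closed connected surface and $v$ lies at $0$. We orient $T_v$ as the boundary of the part near $v$, and shrink $E_v$ whenever convenient. Let $\Lambda_v$ be the period group of $\omega$ on $E_v$. For a closed orbit $\gamma$ of length $\ell_\gamma$ we have $\Lambda_\gamma=\ell_\gamma\Z$, and $\m_\gamma$ denotes the meridian of the torus $T_\gamma$.

Let $\widetilde Y\to Y$ be the covering with group $\Lambda$ defined by $[\omega]$, and fix a primitive $t:\widetilde Y\to\R$ of $\omega$. The lifted flow is complete and $t\circ\phi^s=t+s$. Hence
$$ \widetilde Y\cong F\times\R,\qquad F:=t^{-1}(0), \leqno{(1.2)}$$
and $F$ is connected. So the flow permutes the leaves of $Y$ transitively, and $\phi^\lambda$ preserves each leaf for $\lambda\in\Lambda$. The same applies to $Y_S$, whose period group is also $\Lambda$. We regard $t$ as a primitive $Y\to\R/\Lambda$, and for each $v$ we fix a primitive $t_v:E_v\to\R/\Lambda_v$ lifting it.

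\head{Lemma 1.3.} {\em Suppose $\Lambda\ne0$ and let $v$ be an end. Then $\Lambda_v\ne0$. Every neighborhood $E$ of $v$ contains a neighborhood $E'$ such that each point of $E'$ is the origin of a leafwise path in $E$ converging to $v$. Moreover, no leaf of $Y$ is relatively compact in $Y$.}

\pf The first two assertions are clear for a deleted orbit. For a side of $L_i^\infty$, take the segments $\{y\}\times[0,1)$ of the collar transverse to ${\cal F}$. Let $c$ be a loop in $T_v$ based at $y_0$, with holonomy $h_c$. For small $x>0$, close up the leafwise lift of $c$ from $(y_0,x)$ by the segment from $(y_0,h_c(x))$ to $(y_0,x)$. The period of $c$ is then the integral of $\omega$ over this segment. Thus $h_c(x)=x$ if and only if the period of $c$ is zero.

If $\Lambda_v=0$, the holonomy is trivial. By Reeb stability there is a compact leaf which is a graph over $T_v$. It separates $Y$, so an orbit cannot return to it. This is absurd, since $\phi^\lambda$ preserves it for $\lambda\in\Lambda$. Hence $\Lambda_v\neq 0$, and some $c$ satisfies $h_c(x)<x$ for all small $x>0$. Starting from $(y,x)$ with $x$ small, lift a path of bounded length from $y$ to $y_0$, and then lift $c$ infinitely often. This is the required path. The last assertion follows because the flow is transitive on the leaves. \done

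If $\Lambda=0$, the same argument shows that $Y\cong F\times\R$ with $F$ compact. This is type III-2 of [KMNT]. There is no closed orbit, leafwise holomorphic functions depend only on $t$, and the symbols vanish. {\em From now on we assume $\Lambda\ne0$.}

\head{Lemma 1.4.} (1) {\em A class in $H_1(Y_S)$ with positive period is represented by an embedded, positively transverse loop through any given point of $Y_S$.}\\
(2) {\em Such a loop becomes a closed orbit after changing the generator of $\phi$ on a compact subset of $Y_S$. The new system is an FDS$^3$ with the same $\omega$.}

\pf (1) Take a smooth loop $c:\R/\Z\to Y_S$ in the class, based at the point, with period $\lambda>0$. Put $r(s):=\lambda s-\int_0^sc^*\omega$. The loop $s\mapsto\phi^{r(s)}(c(s))$ is homotopic to $c$ and pulls $\omega$ back to $\lambda\,ds$. A small perturbation is embedded.

(2) By a partition of unity, there is a vector field tangent to the loop, equal to the old generator away from it, on which $\omega$ is $1$. It differs from the old generator by a leafwise vector field, so its flow permutes the leaves. \done

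\head{Definition 1.5.} A function or a $1$-form is {\em holomorphic} if it is smooth and its restriction to each leaf is holomorphic. We write ${\cal O}$ for the sheaf of holomorphic functions. A {\em meromorphic function} on $Y$ is a smooth, leafwise holomorphic map $f:Y\to\mathbb{P}^1(\C)$ whose zeros and poles lie on finitely many closed orbits. If these belong to $S$, the closed form
$$\theta_f:=\frac{1}{2\pi\sqrt{-1}}\,\frac{df}{f}$$
defines a class $[f]\in H^1(Y_S)$.

\medskip
An FDS$^3$-meromorphic function in the sense of [KMNT; Definition 1.9] is the same as a meromorphic function on each component of $M_0$.

Near a closed orbit $\gamma$ there is a holomorphic function $z$ with a simple zero along $\gamma$. Indeed, take local ones whose leafwise differentials along $\gamma$ agree with a fixed trivialization, and patch them by a partition of unity in $t_\gamma$. Then $(z,t_\gamma)$ are coordinates on a tube around $\gamma$. By Cauchy's formula, a meromorphic function is $z^{[f](\m_\gamma)}$ times a nowhere zero holomorphic function on a small tube.

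\sect{2. Refined local symbols and the reciprocity law}

Here we introduce the value groups, residues and symbols, and prove $(**)$. The domain may be compact in this section.

\head{2.1. The value groups.} Let $\Gamma\ne0$ be a subgroup of $\R$, acting on functions by $\tau_\lambda\psi(t):=\psi(t-\lambda)$. Let $C_c^\infty(\R,\C^\times)$ be the group of smooth maps $\R\to\C^\times$ equal to $1$ outside a compact set. We put
$$ H(\Gamma):=C_c^\infty(\R,\C)/\langle\psi-\tau_\lambda\psi\rangle,\qquad W(\Gamma):=C_c^\infty(\R,\C^\times)/\langle u/\tau_\lambda u\rangle,$$
where $\lambda$ runs over $\Gamma$. The first group is Haefliger's ([H]). It carries the derivative $\xi\mapsto\xi'$ and the integral $\int:H(\Gamma)\to\C$. If $\Gamma=\ell\Z$, the sum and the product of all translates give identifications
$$H(\ell\Z)=C^\infty(\R/\ell\Z,\C),\qquad W(\ell\Z)=C^\infty(\R/\ell\Z,\C^\times).$$
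We write $N_v$ for both projections $H(\Lambda_v)\to H(\Lambda)$ and $W(\Lambda_v)\to W(\Lambda)$.

Each $u\in C_c^\infty(\R,\C^\times)$ is uniquely $\e(\psi)$ with $\psi$ smooth and zero near $-\infty$. We define homomorphisms on $W(\Gamma)$ by
$$\rho(u):=[\psi']\in H(\Gamma),\quad \deg u:=\int\psi'dt\in\Z,\quad \sigma(u):=-\int t\psi'dt\in\C/\Gamma.$$
For $\xi\in H(\Gamma)$ we have $\rho(\e(\xi))=\xi'$ and $\sigma(\e(\xi))=\int\xi$. Fix a smooth function $B$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$. For $\lambda\in\Gamma$ put $\iota(\lambda):=[B-\tau_\lambda B]\in H(\Gamma)$. This is additive in $\lambda$, and $\int\iota(\lambda)=\lambda$.

\head{Lemma 2.1.1.} (1) {\em The following sequence is exact:}
$$0\longrightarrow\Gamma\stackrel{\iota}{\longrightarrow}H(\Gamma)\stackrel{\e}{\longrightarrow}W(\Gamma)\stackrel{\deg}{\longrightarrow}\Z\longrightarrow0.$$
(2) {\em The map $(\rho,\sigma):W(\Gamma)\to\{\xi\in H(\Gamma)\mid\int\xi\in\Z\}\times\C/\Gamma$ is an isomorphism.}

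\pf (1) Only the inclusion ${\rm Ker}\,\e\subset{\rm Im}\,\iota$ needs an argument. Suppose that $\psi$ has compact support and $\e(\psi)=\prod u_j/\tau_{\lambda_j}u_j$. Write $u_j=\e(n_jB+\psi_j)$ with $n_j\in\Z$ and $\psi_j$ of compact support. Then $\psi=\sum(1-\tau_{\lambda_j})(n_jB+\psi_j)$, so $[\psi]=\iota(\sum n_j\lambda_j)$.

(2) Fix $0\neq\lambda_0\in\Gamma$. The map $\rho$ is onto the first factor, and $\e(c\,\iota(\lambda_0))$ is sent to $(0,c\lambda_0)$ for $c\in\C$. This gives surjectivity.

Put $I_\lambda\psi(t):=\int_{t-\lambda}^t\psi$, so that $\iota(\lambda)=[I_\lambda B']$. The function $I_{\lambda_0}B'-\lambda_0B'$ has integral zero, so it equals $k'$ with $k$ of compact support. Since $I_\lambda k'=k-\tau_\lambda k$, we get $[I_\lambda I_{\lambda_0}B']=\lambda_0\,\iota(\lambda)$. By symmetry, $\iota(\lambda)=(\lambda/\lambda_0)\iota(\lambda_0)$.

Now let $u=\e(\psi)$ satisfy $\rho(u)=0$. Then $\psi'=\sum(1-\tau_{\lambda_j})(c_jB'+k_j')$ with $c_j\in\C$ and $k_j$ of compact support. Hence $\psi$ has compact support and
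$$[\psi]=\sum c_j\iota(\lambda_j)=\Big(\int\psi\,dt\Big)\,\iota(\lambda_0)/\lambda_0.$$
If also $\sigma(u)=0$, then $\lambda:=\int\psi\,dt$ lies in $\Gamma$ and $[\psi]=\iota(\lambda)$. So $u=1$ in $W(\Gamma)$. \done

\head{2.2. Residues.} We recall integration along the leaves from [H]. Let $\Theta$ be a compactly supported $3$-form on $Y$. Write it as a finite sum of forms $\beta\wedge\omega$ supported in foliated boxes. Integrate each $\beta$ over the plaques, and regard the result as a function of a branch of $t$. The sum of these functions has a well-defined class $t_*\Theta\in H(\Lambda)$. On $E_v$ we obtain $t_{v*}\Theta\in H(\Lambda_v)$ in the same way. Stokes' theorem in a box gives
$$ t_*(d\alpha\wedge\omega)=0,\qquad t_*(d\beta)=\big(t_*(\beta\wedge\omega)\big)' \leqno{(2.2.1)}$$
for compactly supported $1$-forms $\alpha$ and $2$-forms $\beta$, and similarly for $t_{v*}$.

Let $\chi_v$ be a smooth function on $E_v=T_v\times(0,1)$ which is $0$ near $T_v\times\{0\}$ and $1$ near $T_v\times\{1\}$. Let $\eta$ be a leafwise closed $1$-form on $E_v$, that is, $d\eta\wedge\omega=0$. We put
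$$\res_v\eta:=t_{v*}(d\chi_v\wedge\eta\wedge\omega)\in H(\Lambda_v).$$
This depends only on the restriction of $\eta$ to the leaves. By (2.2.1), it is independent of $\chi_v$ and vanishes if $\eta$ is exact. Its integral is $\int_{T_v}\eta\wedge\omega$. At a closed orbit, $\res_\gamma(h\theta_z)=h|_\gamma$ for $h$ holomorphic on the tube.

Suppose that $\eta$ is leafwise closed on $Y_S$. The $\chi_v$ for $v\in\overline S$, extended by $1$, form a compactly supported function $\chi$ on $Y_S$. Applying (2.2.1) to $\chi\eta$, we obtain
$$\sum_{v\in\overline S}N_v\res_v\eta=0. \leqno{(2.2.2)}$$

\head{2.3. The symbols.} Let $f,g$ be nowhere zero holomorphic functions on $E_v$. The closed form $\theta_g\wedge\theta_f$ vanishes on the leaves. So it equals $\eta_{f,g}\wedge\omega$ for a leafwise closed $1$-form $\eta_{f,g}$, whose restriction to the leaves is unique.

Let $c(f),c(g)\in H^1_{\mathscr D}(E_v;\Z(1))$ and $c(t_v)\in H^1_{\mathscr D}(E_v;\Lambda_v(1))$ be the smooth Deligne classes given by the branches of $\log f$, $\log g$ and $2\pi\sqrt{-1}\,t_v$. Following [KMNT; Definition 5.1.1], but with $\Lambda_v$ as coefficients, we put
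$$\sigma_v(f,g):=(2\pi\sqrt{-1})^{-3}\int_{T_v}c(f)\cup c(g)\cup c(t_v)\in\C/\Lambda_v.$$
We use the following standard facts ([Br], [Dl], [GT], [KMNT; Theorems 4.2.3, 5.1.2]).

\smallskip\noindent
(a) The product is associative and biadditive, $c(f)\cup c(g)=-c(g)\cup c(f)$, and $c(f)\cup c(f)=c(-1)\cup c(f)$.\\
(b) If $f=\e(h)$, the triple product is represented by the global form $(2\pi\sqrt{-1})^3h\,\theta_g\wedge\omega$.\\
(c) The integral of a class over the boundary of a compact $3$-manifold equals the integral of its curvature, modulo the coefficient group.

\smallskip\noindent
The curvature of our triple product is a multiple of $\theta_f\wedge\theta_g\wedge\omega=0$. In particular $\sigma_v(f,g)$ does not depend on the position of $T_v$ in $E_v$.

\head{Definition 2.3.1.} The {\em refined local symbol} $\{f,g\}_v$ is the unique element of $W(\Lambda_v)$ such that
$$\rho(\{f,g\}_v)=\res_v\eta_{f,g},\qquad \sigma(\{f,g\}_v)=\sigma_v(f,g).$$
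It exists by Lemma 2.1.1 (2), because $\int\res_v\eta_{f,g}=\int_{T_v}\theta_g\wedge\theta_f$ is an integer.

\head{Proposition 2.3.2.} (1) {\em The symbol is bimultiplicative. It satisfies $\{f,g\}_v\{g,f\}_v=1$ and $\{f,f\}_v=\{-1,f\}_v$.}\\
(2) $\deg\{f,g\}_v=\int_{T_v}[g]\cup[f]$.\\
(3) {\em If $h\in{\cal O}(E_v)$, then $\{\e(h),g\}_v=\e(\res_v(h\theta_g))$.}\\
(4) {\em If $f,g$ are meromorphic of orders $m,n$ along a closed orbit $\gamma$, then}
$$\{f,g\}_\gamma=(-1)^{mn}\,(f^n/g^m)|_\gamma\in C^\infty(\gamma,\C^\times).$$

\pf (1) and (2) follow from (a) and the definition. For (3), put $\xi:=\res_v(h\theta_g)$. Since $d(d\chi_v\wedge h\theta_g)=d\chi_v\wedge\theta_g\wedge dh$, (2.2.1) shows that the symbol has $\rho=\xi'$. By (b) it has $\sigma=\int_{T_v}h\theta_g\wedge\omega=\int\xi$. These are the invariants of $\e(\xi)$.

For (4), put $\ell:=\ell_\gamma$ and $w:=\e(t_\gamma/\ell)$. Near $\gamma$, every meromorphic function has the form $z^mw^k\e(h)$ with $h$ holomorphic on the tube. Both sides of the formula obey the rules in (1). By (3), they agree when one entry is $\e(h)$. So it remains to show $\{w,z\}_\gamma=w$.

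Both elements have $\rho=1/\ell$. As $c(t_\gamma)$ is $c(w)$ rescaled by $\ell$, (a) and (b) give $\sigma_\gamma(w,z)=\sigma_\gamma(-1,z)=\ell/2$. On the other hand, $w$ is represented by $\e(\psi)$, where $\psi'$ is the convolution of $\ell^{-1}1_{[0,\ell]}$ with an even bump function of integral $1$. Hence $\sigma(w)=-\ell/2\equiv\ell/2$ mod $\ell\Z$. \done

\head{Remark 2.3.3.} Modulo $(2\pi\sqrt{-1})^3\Lambda_{\mathfrak{S}}$, the number $(2\pi\sqrt{-1})^3\sigma(\{f,g\}_\gamma)$ is the symbol $\langle f,g\rangle_\gamma$ of [KMNT]. Their symbol at $L_i^\infty$ is the sum of these numbers over the sides of $L_i^\infty$. By (2), $\deg\{f,g\}_\gamma$ is, up to sign, the intersection number on $T_\gamma$ which serves as the symbol in [NU].

\head{Theorem 2.3.4} ({\em Refined reciprocity law}). {\em Let $f,g$ be meromorphic on a domain $Y$. Then $\{f,g\}_v=1$ for all but finitely many places, and}
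$$\prod_vN_v\{f,g\}_v=1\quad\mbox{\em in } W(\Lambda).$$

\pf Let $S$ contain the zeros and poles. By Proposition 2.3.2 (4), the symbol is trivial outside $\overline S$. The product is killed by $\rho$, by (2.2.2) for $\eta_{f,g}$. It is killed by $\sigma$ by the argument of [KMNT]: apply (c) to $c(f)\cup c(g)\cup c(t)$ on the compact part of $Y_S$ bounded by the $T_v$, $v\in\overline S$. Now use Lemma 2.1.1 (2). \done

Applying $\sigma$ and adding over the components of $M_0$, we recover $(*)$. For a closed surface bundle with its bundle foliation, the theorem is Weil reciprocity on every fiber.

\sect{3. Function theory on a non-compact domain}

Throughout this section $Y$ is non-compact. We determine the symbols of all pairs $f,g$ with given classes $[f],[g]$. No assumption is made on the closed orbits.

\head{3.1. The $\db$-equation.} A holomorphic line bundle is one with holomorphic transition functions in the sense of Definition 1.5, and $\db$ denotes the leafwise operator. Solvability theorems of the following kind go back to Duistermaat and H\"ormander ([DH; Chapter VII]); see [Fo] for families of open Riemann surfaces. We include a proof of the version which we need.

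\head{Theorem 3.1.1.} {\em Let ${\cal L}$ be a holomorphic line bundle on $Y$. Every smooth ${\cal L}$-valued leafwise $(0,1)$-form is $\db s$ for a smooth section $s$. Hence $H^1(Y,{\cal O}({\cal L}))=0$.}

\pf Fix $C^j$-norms $\|\cdot\|_{j,K}$ over subsets $K$ of $Y$, and write $\|\cdot\|_j$ if $K=Y$.

{\em Step 1: a local identity.} Take a relatively compact foliated chart $\{|z|<6\}\times I$ in which ${\cal L}$ is trivial. Let $J\subset I$ be an open interval. Let $D_0,D_1\subset\{|z|<1\}$ be disjoint open discs, with $z_0$ the center of $D_0$. Choose cut-off functions $\kappa(z)$ and $\kappa_0(z)$ such that $\kappa=1$ for $|z|\le4$, $\kappa=0$ for $|z|\ge5$, $\kappa_0=0$ near $z_0$, and $1-\kappa_0$ has compact support in $D_0$. For $\alpha=\alpha_0\,d\overline z$ with compact support in $D_1\times J$, put
$$s_n(z,t):=\frac1\pi\int_{D_1}\frac{\alpha_0(\zeta,t)}{z-\zeta}\Big(\frac{\zeta-z_0}{z-z_0}\Big)^n d{\rm Area}(\zeta).$$
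Then $\db s_n=\alpha$ for $z\neq z_0$, so
$$\alpha=\db(\kappa\kappa_0s_n)-s_n\db\kappa_0-s_n\db\kappa. \leqno{(3.1.2)}$$
For fixed $n$, the maps sending $\alpha$ to $\kappa\kappa_0s_n$ and to $s_n\db\kappa_0$ are bounded for each norm $\|\cdot\|_j$. Since $|\zeta-z_0|\le2$, while $|z-z_0|\ge3$ on the support of $\db\kappa$, we have
$$\|s_n\db\kappa\|_j\le C_j\,n^j(2/3)^n\|\alpha\|_j. \leqno{(3.1.3)}$$

{\em Step 2: an approximate inverse.} Fix a compact set $Q$ and an integer $q$. Call an open set $U$ {\em good} if for every $\varepsilon>0$ there are a constant $C$ and a linear map $A$, from forms with compact support in $U$ to compactly supported smooth sections, such that
$$\|A\alpha\|_j\le C\|\alpha\|_j,\qquad\|\alpha-\db A\alpha\|_{j,Q}\le\varepsilon\|\alpha\|_j\qquad(j\le q). \leqno{(3.1.4)}$$
Sets disjoint from $Q$ are good, with $A=0$. If $D_0\times J$ is good, then so is $D_1\times J$. Indeed, take
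$$A\alpha:=\kappa\kappa_0s_n-A_0(s_n\db\kappa_0),$$
choosing first $n$ large, and then the map $A_0$ for $D_0\times J$ with sufficiently small error. Thus the property of having a good neighborhood propagates along leaves. No leaf is contained in $Q$ by Lemma 1.3, so every point has this property. By a partition of unity, for every $\varepsilon$ there is a map $A$ satisfying (3.1.4) on all forms supported in $Q$.

{\em Step 3: duality.} Fix a compact set $K$ and an integer $k$. Consider the continuous linear functionals $\mu$ on the Fr\'echet space of smooth $(0,1)$-forms such that $|\mu(\db s)|\le\|s\|_{k,K}$ for all $s$. We claim that they are equicontinuous.

Each $\mu$ has compact support and finite order. In a chart disjoint from $K$, if $\mu$ vanishes on $D_0\times J$, then it vanishes on $D_1\times J$; to see this, let $n\to\infty$ in (3.1.2) and (3.1.3). So vanishing propagates along leafwise paths in $Y\setminus K$. Apply Lemma 1.3 to neighborhoods $E$ of the ends which miss $K$. Then $\mu$ vanishes on each $E'$. Hence all the $\mu$ are supported in one compact set $K'$.

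Choose a function $\chi$ with compact support $Q$ which equals $1$ near $K'$. Let $q\ge k$ bound the order of $\mu$. By Step 2 we may choose $A$, depending on $q$ but not on $\mu$, so that the operator $R\beta:=\chi\cdot(\beta-\db A\beta)$ on forms supported in $Q$ has norm at most $1/2$ for each $\|\cdot\|_j$, $j\le q$. We have $\mu(\beta)=\mu(\db A\beta)+\mu(R\beta)$. Iteration gives
$$\mu(\alpha)=\mu(\chi\alpha)=\sum_{n\ge0}\mu\big(\db AR^n(\chi\alpha)\big),\qquad\mbox{so}\quad|\mu(\alpha)|\le C_q\|\chi\alpha\|_k.$$
In particular $\mu$ has order at most $k$. We may therefore repeat the argument with $q=k$, and the claim follows.

By the bipolar theorem, the closure of the image under $\db$ of each neighborhood of $0$ is a neighborhood of $0$. A continuous linear map of Fr\'echet spaces with this property is open, and hence onto. The vanishing of $H^1$ follows from the leafwise Dolbeault resolution. \done

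\head{Corollary 3.1.5.} (1) {\em Every $a\in H^1(Y_S)$ equals $[f]$ for a meromorphic function $f$ with zeros and poles in $S$. It is unique up to a factor $\e(h)$, $h\in{\cal O}(Y)$.}\\
(2) {\em Let $Z\subset Y$ be a properly embedded $1$-manifold transverse to the leaves. Every smooth family of leafwise holomorphic $m$-jets along $Z$ is induced by an element of ${\cal O}(Y)$.}\\
(3) {\em Let $g$ be meromorphic with zeros and poles in $S$. There is $k\in{\cal O}(Y)$ such that $\theta_g+dk$ has only simple zeros on each leaf of $Y_S$.}

\pf (1) Represent $a$ by a smooth map $f_0:Y_S\to\C^\times$ which has the form $z^m\e(nt_\gamma/\ell_\gamma)$ near each $\gamma\in S$. Then $\db f_0/f_0$ extends by zero to $Y$, so it equals $\db s$. Take $f:=f_0\exp(-s)$. The quotient of two solutions is a nowhere zero holomorphic function on $Y$ with trivial class, so it has a logarithm.

(2) The ideal sheaf ${\cal I}$ of $Z$ is locally generated by $z-z_0(t)$, by Cauchy's formula. Thus ${\cal I}^{m+1}$ is the sheaf of sections of a line bundle, and $H^1(Y,{\cal I}^{m+1})=0$. The families of jets are the sections of ${\cal O}/{\cal I}^{m+1}$.

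(3) By (2) and Lemma 1.4 (1), ${\cal O}(Y)$ maps onto the leafwise $2$-jets at every point. Given a compact set $K\subset Y_S$, some finite dimensional subspace $P\subset{\cal O}(Y)$ does so at all points of a neighborhood $U$ of $K$. Fix $k_0\in{\cal O}(Y)$. The pairs $(p,k)\in U\times P$ for which $\theta_g+d(k_0+k)$ has a multiple leafwise zero at $p$ form a submanifold of real codimension $4$. As $\dim U=3$, its projection to $P$ has measure zero. So the functions which give no multiple zero in $K$ are dense in the Fr\'echet space ${\cal O}(Y)$. They also form an open set. Exhaust $Y_S$ by compact sets and apply Baire's theorem. \done

\head{3.2. Forms with prescribed residues.} The next lemma is a special case of Haefliger's description of the top leafwise cohomology ([H]).

\head{Lemma 3.2.1.} {\em Let $\Theta$ be a compactly supported $3$-form on an open set $U\subset Y$.}\\
(1) {\em Suppose that each point of its support is joined to an open set $U'\subset U$ by a leafwise path in $U$. Then $\Theta=\Theta'+d\alpha\wedge\omega$, where $\alpha$ and $\Theta'$ have compact supports in $U$ and $U'$, respectively.}\\
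(2) {\em If $U=Y_S$ and $t_*\Theta=0$, then $\Theta=d\alpha\wedge\omega$ with $\alpha$ compactly supported in $Y_S$.}

\pf In a foliated box, two compactly supported $3$-forms with the same plaque integrals differ by $d\alpha\wedge\omega$ with $\alpha$ of compact support. This is the Poincar\'e lemma with a parameter. For (1), cut $\Theta$ into small pieces and move each of them through a chain of boxes along a path.

For (2), write $\Theta$ as the direct image of a compactly supported form $\widetilde\Theta$ on the covering $F_S\times\R$ of $Y_S$ given by (1.2). The fiber integral of $\widetilde\Theta$ has the form $\sum(\psi_j-\tau_{\lambda_j}\psi_j)$. Choose compactly supported forms with fiber integrals $\psi_j$, and subtract from $\widetilde\Theta$ the difference of each of them and its translate by $\lambda_j$. This keeps the direct image and makes the fiber integral zero. As $F_S$ is connected, the argument for (1) moves $\widetilde\Theta$ into a single box $({\rm disc})\times\R$, where the Poincar\'e lemma applies. Now take direct images. \done

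\head{Proposition 3.2.2.} {\em Let $\xi_v\in H(\Lambda_v)$, $v\in\overline S$, satisfy $\sum N_v\xi_v=0$. There is a holomorphic $1$-form $\eta$ on $Y_S$, with at most simple poles along $S$, such that $\res_v\eta=\xi_v$ for all $v\in\overline S$.}

\pf We first find a leafwise closed form $\eta_v$ near each $v$ with residue $\xi_v$. For $\gamma\in S$ take $\eta_\gamma:=\xi_\gamma(t_\gamma)\theta_z$.

For an end $v$, choose collars $E_v=E^0\supset E^1\supset\cdots$ shrinking to $v$, such that each pair $(E^j,E^{j+1})$ is as in Lemma 1.3. The values of the branches of $t_v$ on $E^1$ form an interval stable under $\Lambda_v\neq0$, so they fill $\R$. Hence $\xi_v=t_{v*}\Theta_1$ for some $\Theta_1$ with compact support in $E^1$. By Lemma 3.2.1 (1) we can write successively
$$\Theta_j=\Theta_{j+1}+d\alpha_j\wedge\omega,$$
with $\alpha_j$ and $\Theta_{j+1}$ compactly supported in $E^{j-1}$ and $E^{j+1}$. The sum $\eta_v:=-\sum_j\alpha_j$ is locally finite, and $d\eta_v\wedge\omega=-\Theta_1$. So $\eta_v$ is leafwise closed near $v$. Take $\chi_v$ equal to $1$ outside a small collar which misses the support of $\Theta_1$. Then $\chi_v\eta_v$ has compact support in $E_v$, and (2.2.1) gives $\res_v\eta_v=t_{v*}\Theta_1=\xi_v$.

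Let $\eta_0$ be a smooth $1$-form on $Y_S$ equal to $\eta_v$ near each $v\in\overline S$. Then $d\eta_0\wedge\omega$ has compact support, and the proof of (2.2.2) gives $t_*(d\eta_0\wedge\omega)=-\sum N_v\xi_v=0$. By Lemma 3.2.1 (2), a compactly supported correction makes $\eta_0$ leafwise closed. Its leafwise $(0,1)$-part vanishes near $S$, so it equals $\db s$ for a smooth function $s$ on $Y$. The form $\eta:=\eta_0-ds$ is leafwise closed and of type $(1,0)$, and hence holomorphic. It has the required poles and residues. \done

\head{3.3. The symbols of a given topological type.} We define a subgroup of $\prod_{v\in\overline S}W(\Lambda_v)$ by
$$G_S:=\Big\{(\e(\xi_v))_{v\in\overline S}\ \Big|\ \xi_v\in H(\Lambda_v),\ \sum_vN_v\xi_v=0\Big\}.$$

\head{Theorem 3.3.1.} {\em Let $a,b\in H^1(Y_S)$ satisfy $(a(\m_\gamma),b(\m_\gamma))\ne(0,0)$ for all $\gamma\in S$. Let $f,g$ run over the meromorphic functions with zeros and poles in $S$ such that $[f]=a$ and $[g]=b$. Then the families $(\{f,g\}_v)_{v\in\overline S}$ fill exactly one coset of $G_S$.}

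\pf By Corollary 3.1.5 (1) such pairs exist, and any two of them differ by exponential factors. By Proposition 2.3.2 (1), (3) and (2.2.2), their families lie in one coset.

We show that the whole coset is attained. The substitution $(f,g)\mapsto(f,gf^{2n})$ does not change the symbols. So we may assume $b(\m_\gamma)\ne0$ for all $\gamma\in S$. Then $\theta_g$ has a pole of order exactly one along $S$. By Corollary 3.1.5 (3), we may choose $g$ so that the leafwise zeros of $\theta_g$ are simple. They form a properly embedded transverse $1$-manifold $Z\subset Y$, disjoint from $S$.

Given $(\xi_v)$ with $\sum N_v\xi_v=0$, take $\eta$ as in Proposition 3.2.2. By Corollary 3.1.5 (2) there is $k\in{\cal O}(Y)$ whose leafwise differential agrees with $\eta$ at all points of $Z$. The quotient of leafwise forms
$$h:=(\eta-dk)/\theta_g$$
extends holomorphically across $Z$ and across $S$. Since $\res_v(h\theta_g)=\res_v\eta=\xi_v$, we obtain $\{f\e(h),g\}_v=\{f,g\}_v\,\e(\xi_v)$ for all $v\in\overline S$. \done

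\sect{4. The converse of the reciprocity law}

It remains to choose the classes $a$ and $b$. As in number theory, this requires auxiliary primes.

\head{4.1. Auxiliary closed orbits.} The following condition takes the place of Dirichlet's theorem on primes in progressions. Closed orbits are traversed once, in the direction of the flow.

\head{Definition 4.1.1.} A domain $Y$ has the {\em Dirichlet property} if for every finite $S$ there are $x_0\in H_1(Y_S)$ and a finitely generated submonoid $\Pi\subset H_1(Y_S)$, generating this group, such that each element of $x_0+\Pi$ is the class of a closed orbit in $Y_S$.

\medskip
In particular, the closed orbits in $Y_S$ then generate $H_1(Y_S)$.

\head{Proposition 4.1.2.} {\em Suppose that the flow on $Y$ is topologically orbit equivalent to the suspension of a pseudo-Anosov map $\varphi$ of a connected, possibly punctured, surface. Then $Y$ has the Dirichlet property.}

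\pf We use symbolic dynamics, as McMullen does for his Chebotarev theorem ([Mc]). Puncturing at periodic orbits leaves $\varphi$ pseudo-Anosov, so we may assume $S=\emptyset$.

Take a Markov partition with the punctures on the sides of its rectangles. We recall its standard properties ([FLP; Expos\'es 9--11]). The transition graph $G$ has a primitive matrix, whose spectral radius is the dilatation $\delta>1$. Apart from finitely many exceptions on each side, the primitive directed cycles of $G$ correspond bijectively to the closed orbits, and these orbits avoid the sides of the rectangles. In particular $\#{\rm Fix}(\varphi^n)\sim\delta^n$. The open rectangles and the flow boxes between them are contractible. So there is a map $G\to Y$ under which each non-exceptional cycle is freely homotopic to its orbit.

We claim that the non-exceptional orbits generate $H_1(Y)$. Otherwise they are killed by a surjection $H_1(Y)\to\Z/p$ with $p$ prime. The associated connected covering is the mapping torus of a lift $\widetilde\varphi$ to a $p$-fold covering surface, and
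$$\#{\rm Fix}(\widetilde\varphi^n)\ge p\,\#{\rm Fix}(\varphi^n)-O(1).$$
If this surface is connected, $\widetilde\varphi$ is pseudo-Anosov with dilatation $\delta$. If not, $\widetilde\varphi$ permutes its $p$ components cyclically, and $\widetilde\varphi^n$ has no fixed point for $p\nmid n$. Both cases contradict the inequality.

Since $G$ is strongly connected, $H_1(G)$ is generated by the directed first return loops at one vertex. Choose distinct such loops $c_1,\dots,c_k$, with $k\ge2$, whose images generate $H_1(Y)$. If all $n_i$ are large, the cycle $c_1^{n_1}\cdots c_k^{n_k}$ is primitive and non-exceptional. So $\sum n_i[c_i]$ is the class of a closed orbit. \done

For pseudo-Anosov monodromy, this applies to the complement of a closed orbit in [KMNT; Example 3.I], and to the component away from the binding in the open book system of [KMNT; Example 3.III-1.2].

\head{4.2. The main theorem.} Given classes $c_v\in H^1(T_v)$ for $v\in\overline S$, let $x((c_v))\in H_1(Y_S)$ be the sum of the images of their Poincar\'e duals.

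\head{Lemma 4.2.1.} {\em Let $S'\supset S$ be finite. If $x((c_v))$ lies in the subgroup generated by the orbits in $S'\setminus S$, then some class in $H^1(Y_{S'})$ restricts to $c_v$ for all $v\in\overline S$.}

\pf The kernel of $H_1(Y_{S'})\to H_1(Y_S)$ is generated by the new meridians. So in $H_1(Y_{S'})$ the sum of the duals of the $c_v$ is a combination of new meridians and longitudes. Choose classes $c_\gamma$, $\gamma\in S'\setminus S$, whose duals cancel it. Now $Y_{S'}$ is the interior of a compact oriented manifold with boundary $\bigsqcup_{v\in\overline{S'}}T_v$. By Lefschetz duality, a class on the boundary extends if its dual is null-homologous in the manifold. \done

\head{Theorem 4.2.2} ({\em Converse of the reciprocity law}). {\em Let $Y$ be a non-compact domain with $\Lambda\neq0$. Let $S$ be a finite set of closed orbits in $Y$, and let $u_v\in W(\Lambda_v)$, $v\in\overline S$, satisfy $\prod N_vu_v=1$.}\\
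(1) {\em If $Y$ has the Dirichlet property, there are meromorphic functions $f,g$ on $Y$ such that}
$$\{f,g\}_v=u_v\quad(v\in\overline S),\qquad\{f,g\}_v=1\quad(v\notin\overline S).$$
(2) {\em For any such $Y$, the same conclusion holds for some FDS$^3$ $(M,{\cal F},\phi')$ with the same canonical $1$-form, where the generator of $\phi'$ agrees with that of $\phi$ outside a compact subset of $Y_S$.}

\pf (1) Put $u_v:=1$ for $v\notin\overline S$. Since the closed orbits generate $H_1(Y)$, we may enlarge $S$ so that the lengths $\ell_\gamma$, $\gamma\in S$, generate $\Lambda$.

{\em Step 1: local classes.} Let $v\in\overline S$. Since $\Lambda_v\ne0$, the surface $T_v$ has positive genus. Choose a primitive class $b_v\in H^1(T_v)$, with $b_\gamma(\m_\gamma)=1$ for $\gamma\in S$. Then choose $a_v\in H^1(T_v)$ with $\int_{T_v}b_v\cup a_v=\deg u_v$.

Take two distinct closed orbits $\delta_1,\delta_2\notin S$, and apply Lemma 4.2.1 three times to the set $S\cup\{\delta_1,\delta_2\}$. We obtain a finite set $S_1$ containing it, and classes $a_0,a_1,a_2\in H^1(Y_{S_1})$, such that
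$$a_0|_{T_v}=a_v,\qquad a_1|_{T_v}=a_2|_{T_v}=0\qquad(v\in\overline S),$$
and such that $(a_i(\m_{\delta_j}))_{i,j=1,2}$ is the identity matrix. In particular the map $(a_1,a_2):H_1(Y_{S_1})\to\Z^2$ is onto. Put $b_\gamma:=0$ for $\gamma\in S_1\setminus S$, and let $x:=x((b_v))\in H_1(Y_{S_1})$.

{\em Step 2: two more orbits.} We claim that there are closed orbits $\gamma_1,\gamma_2$ in $Y_{S_1}$, possibly equal, with classes $y$ and $y+x$, such that $a_1(y)$ and $a_2(y)$ are coprime.

Take $x_0$ and $\Pi$ for $S_1$, and write $x=x_+-x_-$ with $x_\pm\in\Pi$. If $y\in x_0+x_-+\Pi$, then both $y$ and $y+x$ are classes of closed orbits. The image $\Pi'$ of $\Pi$ under $(a_1,a_2)$ is a finitely generated monoid generating $\Z^2$. Each lattice point of its real cone is the sum of an element of $\Pi'$ and one of finitely many lattice points, and a single translation moves the latter into $\Pi'$. So the image of $x_0+x_-+\Pi$ contains all lattice points in a translate of this cone. Choose a basis $e,e'$ of $\Z^2$ with $e$ in the interior of the cone. For large $n$, the primitive vector $ne+e'$ lies in that translate. This proves the claim.

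{\em Step 3: global classes.} Choose integers $m_1,m_2$ such that $a:=a_0+m_1a_1+m_2a_2$ vanishes on $y$. Put $S_2:=S_1\cup\{\gamma_1,\gamma_2\}$. Since $x=[\gamma_2]-[\gamma_1]$, Lemma 4.2.1 gives $b\in H^1(Y_{S_2})$ which restricts to $b_v$ for all $v\in\overline{S_1}$. We claim that
$$\int_{T_v}b\cup a=\deg u_v\qquad(v\in\overline{S_2}). \leqno{(4.2.3)}$$
On $\overline S$ this holds by construction. On $S_1\setminus S$ both sides are zero, because $b$ restricts to zero. At $\gamma_1$ both sides are zero, because $a$ vanishes on the meridian and the longitude. Finally, each side has sum zero over $\overline{S_2}$, the left by Stokes' theorem and the right by hypothesis. So equality holds at $\gamma_2$ too. (This use of the product formula at the last auxiliary prime is the classical one, cf.\ [Se].)

Let $S_3$ consist of those $\gamma\in S_2$ with $(a(\m_\gamma),b(\m_\gamma))\ne(0,0)$. Then $S\subset S_3$, and $a,b$ extend to $Y_{S_3}$.

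{\em Step 4: the functions.} Take meromorphic functions $f_0,g_0$ with classes $a,b\in H^1(Y_{S_3})$. By (4.2.3), Proposition 2.3.2 (2) and Lemma 2.1.1 (1), we can write
$$u_v=\{f_0,g_0\}_v\,\e(\xi_v),\qquad\xi_v\in H(\Lambda_v),\quad v\in\overline{S_3}.$$
The hypothesis and Theorem 2.3.4 give $\e(\sum N_v\xi_v)=1$. Hence $\sum N_v\xi_v=\iota(\lambda)$ for some $\lambda\in\Lambda$. Write $\lambda=\sum_{\gamma\in S}n_\gamma\ell_\gamma$, and replace $\xi_\gamma$ by $\xi_\gamma-\iota(n_\gamma\ell_\gamma)$ for $\gamma\in S$. This does not change $\e(\xi_\gamma)$, and now $\sum N_v\xi_v=0$. So $(u_v)$ lies in the same coset of $G_{S_3}$ as the family of $(f_0,g_0)$. Theorem 3.3.1 provides $f,g$ with symbols $u_v$ on $\overline{S_3}$. Their other symbols are trivial, since their zeros and poles lie in $S_3$.

(2) The proof of (1) asks for a new closed orbit only finitely many times. Each time, the orbit is taken in a class from $x_0+\Pi\subset H_1(Y_{S'})$, where $S'$ is a finite set of orbits chosen earlier. As $\Lambda\ne0$, we can always choose $x_0$ and the generators of $\Pi$ to have positive periods. Then Lemma 1.4 creates an orbit in any class of $x_0+\Pi$. We apply it in the complement of all the orbits chosen so far, after lifting the class there, so that these orbits survive. Holomorphic functions and their symbols depend on ${\cal F}$ and $\omega$, but not on the flow. So the proof of (1) goes through for the final flow. \done

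Combined with Theorem 2.3.4, this gives the analogue of Moore's theorem.

\head{Corollary 4.2.4.} {\em Let $Y$ be a non-compact domain with the Dirichlet property, and let ${\cal M}^\times$ be its group of meromorphic functions. The sequence
$${\cal M}^\times\otimes{\cal M}^\times\longrightarrow\bigoplus_vW(\Lambda_v)\xrightarrow{\ \prod N_v\ }W(\Lambda)\longrightarrow1$$
is exact, and every element of the kernel of $\prod N_v$ comes from a single tensor $f\otimes g$. In particular, if homomorphisms $c_v$ from $W(\Lambda_v)$ to an abelian group satisfy $\prod_vc_v(\{f,g\}_v)=1$ for all $f,g$, then $c_v=c\circ N_v$ for a unique homomorphism $c$ on $W(\Lambda)$.}

\sect{5. Comparison of the laws and sharpness of the hypotheses}

We first measure the difference between $(**)$ and the two earlier laws
$$\sum_v\sigma(u_v)=0\ \mbox{ in }\C/\Lambda,\qquad\sum_v\deg u_v=0. \leqno{(5.1)}$$
Choose a basis $\lambda_0,\dots,\lambda_r$ of $\Lambda$, and put $\Delta_n:=\max_{0\le j\le r}|1-\e(n\lambda_j/\lambda_0)|$. We call $\Lambda$ {\em Diophantine} if there are $c,\nu>0$ with $\Delta_n\ge c|n|^{-\nu}$ for all integers $n\ne0$. The proof below shows that this does not depend on the basis. For example, $\Z+\alpha\Z$ is Diophantine exactly when $\alpha$ is irrational and not a Liouville number.

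\head{Theorem 5.2.} {\em Let $Y$ be a domain with at least one place. In $\bigoplus_vW(\Lambda_v)$, the group of families satisfying} (5.1), {\em modulo those satisfying $\prod N_vu_v=1$, is isomorphic to
$$H(\Lambda)^0:=\Big\{\xi\in H(\Lambda)\ \Big|\ \int\xi=0\Big\}.$$
This space is zero if $\Lambda$ is Diophantine, and infinite dimensional otherwise. So under the assumptions of Corollary} 4.2.4, {\em the laws} (5.1) {\em characterize the families of symbols if and only if $\Lambda$ is Diophantine.}

\pf The first assertion follows from Lemma 2.1.1 (2), since $\prod N_v$ is onto. The second is the usual small divisor computation (cf.\ [H]). We have
$$H(\Lambda)=C^\infty(\R/\lambda_0\Z)\Big/\sum_j(1-\tau_{\lambda_j})C^\infty(\R/\lambda_0\Z).$$
A function lies in the denominator if and only if its $n$-th Fourier coefficient is bounded by $\Delta_nr_n$ for a rapidly decreasing sequence $r_n$. If $\Lambda$ is Diophantine, this holds for all functions of mean zero. Otherwise there are integers $2\le n_1<n_2<\cdots$ with $\Delta_{n_k}\le n_k^{-2k}$. Let $I$ run over infinitely many disjoint infinite sets of indices. The smooth functions $\sum_{k\in I}n_k^{-k}\e(n_kt/\lambda_0)$ are then linearly independent in $H(\Lambda)^0$. \done

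Finally we show that neither hypothesis of Theorem 4.2.2 (1) can be dropped. The next proposition applies to closed pseudo-Anosov suspensions, which have the Dirichlet property.

\head{Proposition 5.3.} {\em Suppose that $Y=M$ is compact and has countably many closed orbits. Let $\gamma$ be one with $\Lambda_\gamma\ne\Lambda$. Then some element of ${\rm Ker}\,N_\gamma$ is not of the form $\{f,g\}_\gamma$.}

\pf The leaves are all compact or all dense ([KMNT; Corollary 2.2.4]). By the maximum principle, a holomorphic function on $M$ is constant on leaves. So a meromorphic function is determined by its divisor up to a $\Lambda$-invariant function of $t$. There are countably many divisors. By Proposition 2.3.2 (4), the symbols at $\gamma$ therefore lie in countably many cosets of the group of $\Lambda$-invariant functions.

Take $\lambda\in\Lambda\setminus\Lambda_\gamma$. The function $w=\e(t_\gamma/\ell_\gamma)$ is a constant multiple of $w-\tau_\lambda w$. Hence the functions $\e(cw)$, $c\in\C$, belong to ${\rm Ker}\,N_\gamma$. They lie in pairwise distinct cosets. \done

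\head{Example 5.4.} Foliate $M=(\R/\Z)^3$, with coordinates $(x,y,t)$, by the tori on which $t$ is constant. Consider the flow of
$$\partial_t+\sin(2\pi y)\,\partial_y+\big(\cos^2(\pi y)\sin^2(\pi x)+\sin^2(\pi y)(1+\sin^2\pi(x-t))\big)\partial_x.$$
Its only closed orbits are $\gamma_1=\{x=y=0\}$ and $\gamma_2=\{x=t,\ y=1/2\}$. Both have length $1$, and their classes in $H_1(M)$ are linearly independent. Let $Y:=M\setminus\gamma_2$. Every $a\in H^1(Y\setminus\gamma_1)$ satisfies $a(\m_{\gamma_1})[\gamma_1]+a(\m_{\gamma_2})[\gamma_2]=0$ in $H_1(M)$, so it vanishes on both meridians. Hence all symbols on $Y$ have degree zero. The family $(\e(t),\e(-t))$ obeys $(**)$ and has degrees $1$ and $-1$. It is therefore not a family of symbols for this flow, although it becomes one after a change of the flow, by Theorem 4.2.2 (2).

\begin{flushleft}
{\bf References}\\
{[Br]} J.-L. Brylinski, Loop spaces, characteristic classes and geometric quantization, Progress in Math. {\bf 107}, Birkh\"auser, 1993.\\
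{[Dl]} P. Deligne, Le symbole mod\'er\'e, Publ. Math. IH\'ES {\bf 73} (1991), 147--181.\\
{[D]} C. Deninger, Analogies between analysis on foliated spaces and arithmetic geometry, In: Groups and analysis, London Math. Soc. Lecture Note Ser. {\bf 354}, 2008, 174--190.\\
{[DH]} J. J. Duistermaat, L. H\"ormander, Fourier integral operators. II, Acta Math. {\bf 128} (1972), 183--269.\\
{[FLP]} A. Fathi, F. Laudenbach, V. Po\'enaru, Travaux de Thurston sur les surfaces, Ast\'erisque {\bf 66--67}, 1979.\\
{[Fo]} F. Forstneri\v{c}, The nonhomogeneous Cauchy--Riemann equation on families of open Riemann surfaces, arXiv:2508.13660.\\
{[GT]} K. Gomi, Y. Terashima, A fiber integration formula for the smooth Deligne cohomology, Internat. Math. Res. Notices 2000, no. 13, 699--708.\\
{[H]} A. Haefliger, Some remarks on foliations with minimal leaves, J. Differential Geom. {\bf 15} (1980), 269--284.\\
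{[KMNT]} J. Kim, M. Morishita, T. Noda, Y. Terashima, On $3$-dimensional foliated dynamical systems and Hilbert type reciprocity law, arXiv:1906.02424.\\
{[L]} H. W. Lenstra, Jr., $K_2$ of a global field consists of symbols, In: Algebraic $K$-theory, Evanston 1976, Lecture Notes in Math. {\bf 551}, Springer, 1976, 69--73.\\
{[Mc]} C. T. McMullen, Knots which behave like the prime numbers, Compos. Math. {\bf 149} (2013), 1235--1244.\\
{[Mr]} C. C. Moore, Group extensions of $p$-adic and adelic linear groups, Publ. Math. IH\'ES {\bf 35} (1968).\\
{[NU]} H. Niibo, J. Ueki, A Hilbert reciprocity law on $3$-manifolds, arXiv:2204.02178.\\
{[O]} D. V. Osipov, Relative analytic reciprocity laws, arXiv:2512.18106.\\
{[Se]} J.-P. Serre, A course in arithmetic, Graduate Texts in Math. {\bf 7}, Springer, 1973.\\
{[St]} J. Stelzig, Weil-Reziprozit\"at f\"ur Bl\"atterungen durch Riemannsche Fl\"achen, Masterarbeit, Universit\"at M\"unster.
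\end{flushleft}

\end{document}
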